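\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}

\theoremstyle{plain}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\begin{document}

\title{Bounding higher extensions for $\SL_2$ by splitting monomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erdmann, Hannabuss and Parker proved that in characteristic $p$ the
maximum over $a$ of $\dim\Ext^n_{\SL_2(k)}(k,\D(a))$ is finite for
every $n$, and is at least exponential in $n$. We give a short proof,
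the same for all primes, that this maximum lies between
$\varphi^n/(n+1)$ and $2\cdot5^n$, where $\varphi$ is the golden ratio.
The argument also gives the maximum exactly, and shows that its growth
rate is strictly larger than $\varphi$.
\end{abstract}

\maketitle

\section*{Introduction}

A basic question about an algebraic group in characteristic $p$ is how
large its cohomology can be in a given degree. For $\SL_2(k)$, Parker
\cite{parker} gave recursions which compute the extensions between Weyl
modules, and Stewart \cite{stewart} used her results to exhibit
exponential growth for simple coefficients. For Weyl coefficients the
number to be studied is
$$
\gamma_n=\sup\{\dim\Ext^n_{\SL_2(k)}(k,\D(a))\mid a\in\N\}.
$$
The main theorem of Erdmann, Hannabuss and Parker \cite{EHP} says that,
for every prime, $\gamma_n$ is finite and grows at least exponentially.
Their proof of growth solves functional equations and treats $p=2$ and
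odd $p$ by different methods. Finiteness comes from a further induction,
on compositions and their rearrangements.

Lux, Ngo and Zhang \cite{LNZ} shortened the proof of growth for odd $p$
by passing to a Borel subgroup. They also obtained an exponential upper
bound, using two counting lemmas and an estimate for the partition
function. Benzel, Conner, Ngo and Pham \cite{BCNP} then bounded
partitions into powers of $p$ by Fibonacci numbers, and applied this to
$\gamma_n$ with separate arguments for $p=2$, $p=3$ and $p\ge5$ (on the
last case see Remark \ref{rem:fib}). Finiteness for extensions between
two arbitrary Weyl modules is due to Baier, Lamzin and Miemietz
\cite{BLM}.

In sections \ref{sect:gen}--\ref{sect:bound} we prove, for all $p$ and
$n$ at once, that
$$
\frac{\varphi^n}{n+1}\le\gamma_n\le2\cdot5^n,
\qquad\varphi=\frac{1+\sqrt5}{2}
$$
(Theorem \ref{thm:main}). The only input is textbook material. As in
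\cite{LNZ}, the dimensions count monomials, and the lower bound comes
from writing some of them down. The main simplification is in the upper
bound. Let $P_m(z)$ count the monomials of size $m$ by degree. Any such
monomial with at least two letters splits into factors of sizes $q$ and
$m-q$, where $q$ depends only on $m$. This gives
$P_m\le z+z^2+P_qP_{m-q}$, and hence $P_m(1/5)\le2/5$ by a one-line
induction. No estimates for partitions and no distinctions between
primes are needed.

The last two sections are not used in this proof. In section
\ref{sect:exact} the same splitting gives $\gamma_n$ exactly, and we
find that the Fibonacci bound suggested in \cite{LNZ} fails in large
degrees. In section \ref{sect:two} we recover the two more specific
statements made for $p=2$ in \cite{EHP}.

\section{Preliminaries}

\subsection{Notation}
Throughout, $k$ is an algebraically closed field of characteristic
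$p>0$, and $\Ext$ is taken in the category of rational modules for
$G=\SL_2(k)$. Our conventions are those of \cite{jantzen}. Thus $B=TU$
is the Borel subgroup belonging to the negative root, and the weights of
$T$ are identified with $\Z$ so that the positive root is $2$. The
one-dimensional $B$-module of weight $a$ is $k_a$, and for
$a\in\N=\{0,1,2,\dots\}$ the Weyl module is $\D(a)=(\Ind_B^Gk_a)^*$.

We write $[z^n]f$ for the coefficient of $z^n$ in a power series $f$,
and $f\preceq g$ if $[z^n]f\le[z^n]g$ for all $n$. The Fibonacci numbers
start with $F_1=F_2=1$. We count $1$ as a power of $p$.

\subsection{Background}\label{subsect:back}
We use three standard facts.
\begin{enumerate}
\item[(A)] For $a\in\N$, the module $R^j\Ind_B^Gk_{-a-2}$ is $\D(a)$ if
$j=1$, and is zero otherwise. This is the cohomology of line bundles on
$\mathbb P^1$; see \cite[II.4.2, II.5.2]{jantzen}.
\item[(B)] For a $B$-module $M$ there is a spectral sequence
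$H^i(G,R^j\Ind_B^GM)\Rightarrow H^{i+j}(B,M)$, and
$H^n(B,M)\cong H^n(U,M)^T$; see \cite[I.4.5, I.6.9]{jantzen}.
\item[(C)] The cohomology ring of $U\cong\mathbb G_a$ is
$$
H^*(U,k)=
\begin{cases}
\Lambda(x_0,x_1,\dots)\otimes k[y_1,y_2,\dots]&\mbox{if $p>2$,}\\
k[x_0,x_1,\dots]&\mbox{if $p=2$.}
\end{cases}
$$
Here $x_i$ has degree $1$, $y_i$ has degree $2$, and both have
$T$-weight $2p^i$; see \cite[I.4.27]{jantzen} or
\cite[Theorem 4.1]{CPSK}.
\end{enumerate}

\section{The generating function}\label{sect:gen}

\subsection{}\label{subsect:mon}
Take commuting \emph{letters} $x_0,x_1,\dots$ of degree $1$ and
$y_1,y_2,\dots$ of degree $2$, and give $x_i$ and $y_i$ the \emph{size}
$p^i$. By a \emph{monomial} we mean a formal product of letters in which
no $x_i$ is repeated. Its degree and size are the sums of those of its
letters.

For odd $p$ the monomials form a basis of $H^*(U,k)$, by (C). They also
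do so for $p=2$, if we read $y_i$ as $x_{i-1}^2$, since every exponent is
uniquely of the form $e+2f$ with $e\in\{0,1\}$ and $f\in\N$. In both
cases a monomial of size $m$ has weight $2m$. For $m\ge1$ define the
polynomial
$$
P_m(z)=\sum_{M\text{ a monomial of size }m}z^{\deg M}.
$$
For example, $P_1=z$ and $P_p=z+z^2$.

The following description is due to Lux, Ngo and Zhang
\cite[Theorem 4.2]{LNZ}, and for $p=2$ to \cite{EHP}. We include a proof,
which avoids the Frobenius kernels used in \cite{LNZ}.

\begin{lem}\label{lem:count}
If $a$ is odd then $\Ext^n(k,\D(a))=0$. For $m\ge1$ we have
$$
\dim\Ext^n(k,\D(2m-2))=[z^{n+1}]P_m.
$$
\end{lem}

\begin{proof}
By (A), the spectral sequence in (B) for $M=k_{-a-2}$ has a single
non-zero row. Hence
$$
\Ext^n(k,\D(a))\cong H^{n+1}(B,k_{-a-2})
\cong\bigl(H^{n+1}(U,k)\otimes k_{-a-2}\bigr)^T,
$$
which is the $(a+2)$-weight space of $H^{n+1}(U,k)$.
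\end{proof}

\begin{rem}
One can equally start, as \cite{EHP} does, from Parker's recursion
\cite{parker}. It says that the series
$\ve(a)=\sum_n\dim\Ext^n(k,\D(a))z^n$ satisfy $\ve(0)=1$ and
$$
\ve(2bp)=z\ve(2bp-2),\qquad
\ve(2bp-2)=z\ve(2bp-2p)+\ve(2b-2)\qquad(b\ge1),
$$
all other $\ve(a)$ being zero. On the other side, $P_m=0$ unless
$m\equiv0,1\pmod p$, and
$$
P_{bp+1}=zP_{bp},\qquad P_{bp}=zP_{bp-p+1}+P_b.
$$
For the first identity, remove $x_0$. For the second, replace one $y_1$
by $x_0$ if $y_1$ occurs, and otherwise lower all indices by one. So
$P_m=z\ve(2m-2)$ by induction, which is the lemma again.
\end{rem}

\section{Exponential growth}\label{sect:growth}

\subsection{}
For odd $p$, the binomial coefficients below are those found in
\cite[section 5]{EHP}, and the weights are of the kind used in
\cite[section 4]{LNZ}. They work just as well for $p=2$.

\begin{prop}\label{prop:lower}
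For $r\ge1$ and $m=p+p^2+\dots+p^r$ we have
$$
\dim\Ext^n(k,\D(2m-2))\ge\binom{r}{n+1-r}.
$$
For some $r\le n+1$ the right hand side is at least $\varphi^n/(n+1)$.
\end{prop}

\begin{proof}
The products $w_1\cdots w_r$ with $w_i\in\{x_i,y_i\}$ are distinct
monomials of size $m$. Those of degree $n+1$ correspond to the ways of
writing $n+1$ as an ordered sum of $r$ terms from $\{1,2\}$, and there
are $\binom r{n+1-r}$ of these. Now apply Lemma \ref{lem:count}. The
total number of such sums, for $1\le r\le n+1$, is $F_{n+2}\ge\varphi^n$,
which gives the last claim.
\end{proof}

\begin{eg}
For $p=r=3$ the monomials $y_1x_2x_3$, $x_1y_2x_3$ and $x_1x_2y_3$ have
size $39$ and degree $4$. They account for the three-dimensional space
$\Ext^3(k,\D(76))$ computed in \cite[section 5]{EHP}.
\end{eg}

\section{Bounding $\Ext$}\label{sect:bound}

\subsection{}
The next lemma is a form of the folklore fact that coins whose values
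divide one another, when laid down largest first, cannot jump over the
value of a larger coin.

\begin{lem}\label{lem:split}
Let $m\ge2$, and let $q$ be the largest power of $p$ with $q<m$. Every
monomial of size $m$ with at least two letters is a product of two
monomials, of sizes $q$ and $m-q$.
\end{lem}

\begin{proof}
List the letters so that their sizes are $s_1\ge s_2\ge\cdots$. Each
$s_i$ is a power of $p$ smaller than $m$, so it divides $q$. Let $j$ be
least with $s_1+\dots+s_j\ge q$. Then $q-(s_1+\dots+s_{j-1})$ is
positive, at most $s_j$, and divisible by $s_j$, so it equals $s_j$.
Take the first $j$ letters as one factor and the remaining letters as
the other.
\end{proof}

\begin{prop}\label{prop:upper}
We have $P_m(1/5)\le2/5$ for all $m\ge1$.
\end{prop}

\begin{proof}
We have $P_1(1/5)=1/5$. Let $m\ge2$. Single letters contribute at most
$z+z^2$ to $P_m$, and every other monomial is determined by the two
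factors in Lemma \ref{lem:split}. So
$$
P_m\preceq z+z^2+P_qP_{m-q},
$$
and by induction $P_m(1/5)\le\frac15+\frac1{25}+\frac4{25}=\frac25$.
\end{proof}

\begin{thm}\label{thm:main}
For every prime $p$ and every $n\ge0$,
$$
\frac{\varphi^n}{n+1}\le\max_{a\in\N}\,\dim\Ext^n(k,\D(a))\le2\cdot5^n.
$$
In particular these dimensions are bounded for fixed $n$, and their
maximum grows exponentially with $n$.
\end{thm}

\begin{proof}
The lower bound is Proposition \ref{prop:lower}. For the upper bound use
Lemma \ref{lem:count} and
$[z^{n+1}]P_m\le5^{n+1}P_m(1/5)\le2\cdot5^n$.
\end{proof}

\section{The exact growth rate}\label{sect:exact}

\subsection{}
The constant $5$ was chosen for convenience, and for $p=2,3$ a smaller
one is given in \cite{BCNP}. We now determine the best constant.

Raising all indices by one shows that $P_{p^j}\preceq P_{p^{j+1}}$. By
Proposition \ref{prop:upper}, each coefficient of $P_{p^j}$ is therefore
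constant for large $j$. Let $Q(z)$ be the limiting power series. It has
no constant term, $Q(1/5)\le2/5$, and
\begin{equation}\label{eq:Q}
Q\succeq z+z^2+z^{2p},
\end{equation}
because $x_2$, $y_2$ and $y_1^p$ all have size $p^2$.

The next result is an analogue of a formula of Molteni \cite{molteni}
for \emph{ordered} sums of powers of $2$, which also reduces a maximum
over all integers to the case of a single digit. For other bases, and
for the resulting asymptotics, see Krenn and Wagner \cite{KW}.

\begin{thm}\label{thm:exact}
We have $\gamma_n=\max_{1\le r\le n+1}\,[z^{n+1}]Q^r$.
\end{thm}

\begin{proof}
Let $\sigma(m)$ be the sum of the digits of $m$ in base $p$. We claim
that $P_m\preceq Q^{\sigma(m)}$. This is clear if $m$ is a power of $p$.
Otherwise no letter has size $m$, so Lemma \ref{lem:split} gives
$P_m\preceq P_qP_{m-q}$. Here $\sigma(m-q)=\sigma(m)-1$, and the claim
follows by induction. As $[z^{n+1}]Q^r=0$ for $r>n+1$, this shows that
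$\gamma_n$ is at most the stated maximum.

Conversely, fix $r\ge1$ and choose $j$ with
$P_{p^j}\equiv Q\pmod{z^{n+2}}$. Monomials $M_0,\dots,M_{r-1}$ of size
$p^j$ involve only the indices $0,\dots,j$. Raise the indices in $M_i$
by $i(j+1)$ and multiply the results. Different factors now use disjoint
sets of indices, so we obtain a monomial of size
$m=\sum_{i=0}^{r-1}p^{j+i(j+1)}$ from which the $M_i$ can be recovered.
Hence $P_m\succeq(P_{p^j})^r$, and so $\gamma_n\ge[z^{n+1}]Q^r$.
\end{proof}

\begin{cor}\label{cor:rate}
Let $\zeta=\sup\{x>0\mid Q(x)<1\}$. Then
$\lim_{n\to\infty}\gamma_n^{1/n}=1/\zeta>\varphi$.
\end{cor}

\begin{proof}
Write $\sum_{r\ge0}Q^r=\sum_Nc_Nz^N$. The theorem gives
$c_{n+1}/(n+1)\le\gamma_n\le c_{n+1}$. Now $c_N$ counts the compositions
of $N$ in which a part $i$ may take any of $[z^i]Q$ colours, so
concatenation gives $c_{N+N'}\ge c_Nc_{N'}\ge1$. By Fekete's lemma
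$c_N^{1/N}$ has a limit, namely the reciprocal of the radius of
convergence. For $x>0$ the series $\sum_rQ(x)^r$ converges exactly when
$Q(x)<1$, so this radius is $\zeta$. Finally, $x+x^2+x^{2p}$ exceeds $1$
at $x=1/\varphi$, and hence also for slightly smaller $x$. Thus
$\zeta<1/\varphi$ by \eqref{eq:Q}.
\end{proof}

\begin{rem}\label{rem:fib}
For odd $p$ and $n\le2p-3$ it is shown in \cite{LNZ} that
$\gamma_n\le F_{n+1}$, and it is suggested there that the condition on
$n$ might be dropped. The unrestricted bound is stated for $p\ge5$ in
\cite[Theorem 3.1]{BCNP}. By Corollary \ref{cor:rate} it fails for every
$p$ once $n$ is large enough.

In our notation, the proof in \cite{BCNP} replaces one $y_i$ by $x_i$,
for the largest $i$ such that $y_i$ occurs and $x_i$ does not, and takes
this map to be injective. However, it sends both $x_1y_2$ and $y_1x_2$ to
$x_1x_2$. The bounds on partitions in \cite[section 2]{BCNP} do not
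depend on this step.
\end{rem}

\section{Two further statements for $p=2$}\label{sect:two}

\subsection{}
Let $p=2$. By (C) and Lemma \ref{lem:count}, $\dim\Ext^n(k,\D(2d))$ is
the number of partitions of $d+1$ into $n+1$ powers of $2$. This is the
formula of \cite[Corollary 3.2.2]{EHP}.

For this prime, the growth proved in \cite[section 6]{EHP} has rate
$\sqrt2$, compared with $\varphi$ in Proposition \ref{prop:lower}, but it
is obtained at different weights. For completeness we prove that
estimate too, with an induction on the same two lengths as in
\cite{EHP}.

\begin{prop}
For $p=2$ and $t\ge2$ we have
$\dim\Ext^{2t-2}(k,\D(2^{t+1}))\ge2^{t-2}$.
\end{prop}

\begin{proof}
Let $N_t(l)$ be the number of partitions of $2^t$ into $l$ powers of $2$.
After removing a part $1$ from a partition of $2^t+1$, we see that the
dimension is $N_t(2t-2)$. We show that both $N_t(2t-2)$ and $N_t(2t-1)$
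are at least $2^{t-2}$. For $t=2$ take $(2,2)$ and $(2,1,1)$. For $t=3$
take $(4,2,1,1)$, $(2,2,2,2)$ and $(4,1,1,1,1)$, $(2,2,2,1,1)$.

Let $t\ge4$ and $u=2^{t-4}$. A partition of $8u$ into at least three
powers of $2$ has no part $8u$ and at most one part $4u$. The following
maps from such partitions to partitions of $16u$ are therefore
injective, and they add one, two and three parts respectively.
\begin{enumerate}
\item[(1)] Adjoin $8u$.
\item[(2)] Adjoin $4u,4u$.
\item[(3)] If $4u$ occurs, replace it by $8u,2u,u,u$; otherwise adjoin
$4u,2u,2u$.
\end{enumerate}
The part $4u$ is repeated in every image under (2), and in no image
under (1) or (3). Using first (1) and (2), and then (2) and (3), we find
that each of $N_t(2t-2)$ and $N_t(2t-1)$ is at least
$N_{t-1}(2t-3)+N_{t-1}(2t-4)$. By induction this is at least $2^{t-2}$.
\end{proof}

\subsection{}
We end with a question. By \cite{BLM}, the maximum of
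$\dim\Ext^n(\D(a),\D(b))$ over both weights is finite for each $p$ and
$n$, and it is at least $\gamma_n$. Is its growth rate also $1/\zeta$?

\begin{thebibliography}{10}

\bibitem{BLM}
S.~Baier, S.~Lamzin and V.~Miemietz, \emph{Dimensions of Ext-groups of
Weyl modules for $\mathrm{GL}_2$}, arXiv:1305.5947.

\bibitem{BCNP}
S.~Benzel, S.~Conner, N.~Ngo and K.~Pham, \emph{Restricted partitions
and $\SL_2$-cohomology}, arXiv:2303.04531. Our references are to the
arXiv version.

\bibitem{CPSK}
E.~Cline, B.~Parshall, L.~Scott and W.~van der Kallen, \emph{Rational
and generic cohomology}, Invent. Math. \textbf{39} (1977), 143--163.

\bibitem{EHP}
K.~Erdmann, K.~C. Hannabuss and A.~E. Parker, \emph{Dimensions of higher
extensions for $\SL_2$}, arXiv:1210.2557; published as \emph{Bounding
and unbounding higher extensions for $\SL_2$}, J. Algebra \textbf{389}
(2013), 98--118.

\bibitem{jantzen}
J.~C. Jantzen, \emph{Representations of Algebraic Groups}, second
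edition, Mathematical Surveys and Monographs, vol. 107, AMS, 2003.

\bibitem{KW}
D.~Krenn and S.~Wagner, \emph{Compositions into powers of $b$:
asymptotic enumeration and parameters}, arXiv:1410.4331.

\bibitem{LNZ}
K.~Lux, N.~V. Ngo and Y.~Zhang, \emph{Cohomology of $\SL_2$ and related
structures}, arXiv:1508.05534.

\bibitem{molteni}
G.~Molteni, \emph{Cancellation in a short exponential sum}, J. Number
Theory \textbf{130} (2010), 2011--2027.

\bibitem{parker}
A.~E. Parker, \emph{Higher extensions between modules for $\SL_2$},
Adv. Math. \textbf{209} (2007), 381--405.

\bibitem{stewart}
D.~I. Stewart, \emph{Unbounding $\Ext$}, J. Algebra \textbf{365} (2012),
1--11.

\end{thebibliography}

\end{document}
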